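\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cli}{\mathcal{I}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}

\begin{document}

\title{A central one-form and the Connes-de Rham complex\\ of the quantum $SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chakraborty and Pal proved that the Connes-de Rham complex of their torus
equivariant spectral triple on $SU_q(2)$, taken modulo compact operators, is
$\cla_f\oplus\cli_\beta$ in degree one and zero in higher degrees. We give a
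short proof. The quantum trace of the Maurer-Cartan form is represented by a
central element, and its differential by a scalar. One use of the Leibniz rule
then disposes of all the higher degrees together. The $L_2$-forms and the
complex of the quantum sphere are obtained along the way.
\end{abstract}
{\bf AMS Subject Classification No.:} 58B34, 81R50, 46L87\\
{\bf Keywords.} Spectral triples, junk forms, quantum $SU(2)$.

\section{Introduction}

The differential forms of a spectral triple (chapter~6, \cite{C}) are defined as
a quotient, and the work in any example lies in finding the denominator, the
so-called junk forms. In \cite{CP}, Chakraborty and Pal constructed a torus
equivariant triple for $SU_q(2)$ and determined its forms modulo compact
operators. Their main theorem (theorem~3.4 there) identifies the one-forms and
says that there are no forms of higher degree. The proof computes the commutator
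of the Dirac operator with every monomial and describes the represented
$n$-forms by induction. It then builds junk forms generator by generator, first
in degree two and afterwards by a second induction. Chakraborty and Guin
\cite{CG1} later computed the calculus of quantum double suspensions. This covers
the same Dirac operator on a different dense subalgebra, by splitting the forms
into a matrix part and a Toeplitz part and finding the junk in each.

The proof in section~3 needs no basis of the algebra, no cases and no induction.
It uses one universal one-form $\vartheta$, and obtains all the junk from the
commutators $a\vartheta-\vartheta a$. Apart from the defining relations, its only
input is the commutator formula (\ref{comm}). No result of \cite{CP} is assumed.

Several ingredients have a history. Differentiating a commutator of a function
with a one-form is the usual way to produce junk on a manifold \cite{C}, and
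$q$-commutators of generators are used for this purpose in \cite{CP}. That paper
also notes that the sign of the Dirac operator is a one-form modulo compacts.
Our $\vartheta$ is the quantum trace of the Maurer-Cartan form, familiar from
Woronowicz's bicovariant calculi \cite{W2}. For the isospectral Dirac operator on
$SU_q(2)$, Iochum, Levy and Sitarz \cite{ILS} represent the sign, up to smoothing
operators, by an invariant one-form of this kind. They also observe that its
commutators with the algebra are represented by zero. The point added here is
that for the triple of \cite{CP} the \emph{differential} of $\vartheta$ is a
scalar, and that this settles the whole complex.

Section~2 introduces the Dirac operator. It also contains a direct proof of the
uniqueness of its class (theorem~2.5, \cite{CP}), which is not used afterwards.
Sections~4 and~5 deduce from section~3 the other two computations of \cite{CP},
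those of the $L_2$-forms and of the forms on the quantum sphere.

We now fix the notation. Let $q$ be real with $0<|q|<1$, and let $\cla$ be the
universal unital $C^*$-algebra on generators $\alpha,\beta$ with
\begin{equation}\label{rel}
\begin{gathered}
\alpha^*\alpha+\beta^*\beta=I,\qquad \alpha\alpha^*+q^2\beta\beta^*=I,\qquad
\beta^*\beta=\beta\beta^*,\\
\alpha\beta=q\beta\alpha,\qquad \alpha\beta^*=q\beta^*\alpha .
\end{gathered}
\end{equation}
On both $L_2(\bbn)$ and $L_2(\bbz)$ write $Ne_k=ke_k$ and $\ell e_k=e_{k-1}$,
with $\ell e_0=0$ on $L_2(\bbn)$. The algebra $\cla$ acts faithfully (see
\cite{W1}) on $\clh=L_2(\bbn)\otimes L_2(\bbz)$, with basis
$e_{ij}=e_i\otimes e_j$, by
\[
\alpha=\ell\sqrt{I-q^{2N}}\otimes I,\qquad \beta=q^N\otimes\ell ,
\]
and we regard its elements as operators. Let $\cla_f$ be the $*$-algebra
generated by $\alpha$ and $\beta$, and let $\cli_\beta$ be its ideal generated by
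$\beta$ and $\beta^*$. We put $\alpha_i=\alpha^i$ for $i\geq0$ and
$\alpha_i=(\alpha^*)^{-i}$ for $i<0$.

\section{The torus equivariant spectral triple}

Let $Se_j=s_je_j$ on $L_2(\bbz)$, where $s_j=1$ for $j\geq0$ and $s_j=-1$ for
$j<0$. The Dirac operator of \cite{CP} and its sign are
\[
D=N\otimes S+I\otimes N,\qquad F=I\otimes S .
\]
Thus $De_{ij}=s_j(i+|j|)e_{ij}$. We have $[N,\ell]=-\ell$, and
$R=[S,\ell]=-2|e_{-1}\rangle\langle e_0|$ has rank one. Hence
\begin{equation}\label{comm}
\begin{aligned}
{}[F,\alpha]&=0, &\qquad [D,\alpha]&=-F\alpha,\\
[F,\beta]&=q^N\otimes R, & [D,\beta]&=-\beta+Nq^N\otimes R .
\end{aligned}
\end{equation}
Both terms containing $R$ are compact. In particular $(\cla_f,\clh,D)$ is a
spectral triple. It is equivariant, in the sense that $D$ commutes with the
unitaries $z^N\otimes w^N$ for $z,w\in S^1$.

For the next theorem we use the description of $K^1(\cla)$ by extensions
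(sections~17.6 and~17.11, \cite{B}). A projection $P$ that commutes with $\cla$
modulo compacts defines a class $[P]\in K^1(\cla)$, that of the extension
$a\mapsto PaP$. This class depends only on $P$ modulo compacts and is additive
over orthogonal projections. It vanishes if $a\mapsto PaP$ agrees with a
representation modulo compacts. For a spectral triple with operator $D'$, the
projection $\chi_{[0,\infty)}(D')$ commutes with $\cla$ modulo compacts and gives
the class of $D'$.

\begin{thm}
If $(\cla_f,\clh,D')$ is an equivariant spectral triple, then the class of $D'$
is zero, or that of $D$, or that of $-D$.
\end{thm}
\prf
The weight spaces of the torus are the lines $\bbc e_{ij}$. So
$P=\chi_{[0,\infty)}(D')$ is diagonal, with entries $p_{ij}\in\{0,1\}$. Since
$[P,\alpha]$ is compact and $1-q^{2i}\geq1-q^2$ for $i\geq1$, we have
$p_{ij}=p_{i-1,j}$ for all but finitely many pairs $(i,j)$. Therefore $P$ is a
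finite rank perturbation of $P_E=I\otimes\chi_E(N)$ for some $E\subseteq\bbz$.
Next, $[P_E,\beta]=q^N\otimes[\chi_E(N),\ell]$ is compact. So $E$ differs by a
finite set from $\emptyset$, $\bbz$, $\bbn$ or $\bbz\setminus\bbn$.

The compression by $P_{\{j\}}$ sends $\alpha$ to $\ell\sqrt{I-q^{2N}}$ and $\beta$
to $0$. Modulo compacts this is the representation
$\alpha\mapsto\ell\sqrt{I-q^{2N}}$, $\beta\mapsto q^N$ of $\cla$ on $L_2(\bbn)$.
Thus $[P_{\{j\}}]=0$, and finite changes of $E$ do not affect $[P_E]$. Finally
$[P_\emptyset]=[P_\bbz]=0$, while $[P_\bbn]$ and $[P_{\bbz\setminus\bbn}]$ are the
classes of $D$ and $-D$.
\qed

The proofs in \cite{CP} and \cite{CP2} use instead an index pairing and the
universal coefficient theorem.

\section{The Connes-de Rham complex}

Let $(\clb,\clh,D)$ be a spectral triple over a unital algebra, and let
$(\Omega^\bullet,\delta)$ be the universal differential graded algebra of $\clb$.
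Denote by $\psi$ the homomorphism from $\Omega^\bullet$ to the Calkin algebra
$\clq(\clh)$ given by
\[
\psi(a_0\,\delta a_1\cdots\delta a_n)=a_0[D,a_1]\cdots[D,a_n]
\quad\mbox{modulo compacts}.
\]
Write $da=\psi(\delta a)$, $J_n=\Omega^n\cap\ker\psi$ and $J_{-1}=0$. The complex
studied in \cite{CP} is
\[
\Omega^n_d(\clb)=\Omega^n/(J_n+\delta J_{n-1})
\cong\psi(\Omega^n)/\psi(\delta J_{n-1}).
\]
Our first lemma holds for any such triple.

\begin{lmma}\label{central}
Let $\vartheta\in\Omega^1$ be such that $\psi(\vartheta)$ and
$\psi(\delta\vartheta)$ are central in $\psi(\Omega^\bullet)$. Then
$\psi(\vartheta)\psi(\Omega^n)\subseteq\psi(\delta J_n)$ for all $n\geq1$.
\end{lmma}
\prf
Take $a\in\clb$ and $\eta\in\Omega^{n-1}$. The form
$\omega=(a\vartheta-\vartheta a)\eta$ lies in $J_n$, and
\[
\delta\omega=(\delta a\,\vartheta+\vartheta\,\delta a)\,\eta
+(a\,\delta\vartheta-\delta\vartheta\,a)\,\eta
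-(a\vartheta-\vartheta a)\,\delta\eta .
\]
The last two terms are killed by $\psi$, so
$\psi(\delta\omega)=2\psi(\vartheta)\psi(\delta a\,\eta)$. The forms
$\delta a\,\eta$ span $\Omega^n$, because
$a_0\,\delta a_1=\delta(a_0a_1)-\delta a_0\,a_1$.
\qed

We return to $\clb=\cla_f$. The next statement is lemma~3.1 of \cite{CP}. As in
that paper, the reason is translation invariance.

\begin{lmma}\label{indep}
If $a,b\in\cla_f$ and $a+Fb$ is compact, then $a=b=0$.
\end{lmma}
\prf
The unitary $V=I\otimes\ell$ commutes with $\cla_f$. As $n\to\pm\infty$, we have
$V^{-n}\to0$ weakly and $V^nFV^{-n}\to\pm I$ strongly. So for every $\xi\in\clh$,
\[
\|(a\pm b)\xi\|=\lim_{n\to\pm\infty}\|V^n(a+Fb)V^{-n}\xi\|=0 .
\]
\qed

\begin{thm}\label{main}
We have $\Omega^0_d(\cla_f)=\cla_f$ and, as $\cla_f$-bimodules,
\[
\Omega^n_d(\cla_f)\cong
\begin{cases}
\cla_f\oplus\cli_\beta&\mbox{if } n=1,\\
0&\mbox{if } n\geq2.
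\end{cases}
\]
\end{thm}
\prf
Lemma~\ref{indep} gives $J_0=0$. So we may view $\cla_f$ inside $\clq(\clh)$, and
$\Omega^1_d(\cla_f)$ is $M=\psi(\Omega^1)$. All computations below take place in
$\clq(\clh)$. By (\ref{comm}) and its adjoint, $F$ commutes with $\cla_f$ and
\begin{equation}\label{gen}
d\alpha=-F\alpha,\qquad d\alpha^*=F\alpha^*,\qquad
d\beta=-\beta,\qquad d\beta^*=\beta^* .
\end{equation}
These four elements generate $M$ as a bimodule, by the Leibniz rule. In
particular $F$ commutes with all of $\psi(\Omega^\bullet)$. Put
\[
\vartheta=\alpha\,\delta\alpha^*
+q^2(\alpha^*\delta\alpha+\beta\,\delta\beta^*+\beta^*\delta\beta).
\]
From (\ref{gen}), (\ref{rel}) and $F^2=I$ we get
\begin{align*}
\psi(\vartheta)&=F(\alpha\alpha^*-q^2\alpha^*\alpha)
+q^2(\beta\beta^*-\beta^*\beta)=(1-q^2)F,\\
\psi(\delta\vartheta)&=-(\alpha\alpha^*+q^2\beta\beta^*)
-q^2(\alpha^*\alpha+\beta^*\beta)=-(1+q^2)I .
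\end{align*}
The first line shows that $F\in M$. Together with (\ref{gen}) this gives
$M=F\cla_f+\cli_\beta$, and the sum is direct by lemma~\ref{indep}. This is the
case $n=1$.

It also follows that $M^2\subseteq\cla_f+F\cli_\beta=FM$, where $M^n$ denotes the
span of the $n$-fold products. Since $\psi(\vartheta)$ and
$\psi(\delta\vartheta)$ are central, lemma~\ref{central} gives, for every
$n\geq2$,
\[
\psi(\Omega^n)=M^n\subseteq FM^{n-1}=\psi(\vartheta)\psi(\Omega^{n-1})
\subseteq\psi(\delta J_{n-1}).
\]
Hence $\Omega^n_d(\cla_f)=0$.
\qed

\begin{rmrk}\label{diff}\rm
The isomorphism in degree one is $Fa+b\mapsto a\oplus b$. By (\ref{gen}), the
differential of $x=\alpha_i\beta^j\beta^{*k}$ is
\[
dx=(-ix)\oplus(k-j)x .
\]
The formula in \cite{CP} has $j-k$ in place of $k-j$, which amounts to changing
the sign of the second summand.
\end{rmrk}

\begin{rmrk}\rm
For the fundamental unitary
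$u=\left(\begin{smallmatrix}\alpha&-q\beta^*\\ \beta&\alpha^*\end{smallmatrix}\right)$
one has $\vartheta=q^2(u^*\delta u)_{11}+(u^*\delta u)_{22}$. This is the quantum
trace mentioned in the introduction.
\end{rmrk}

\section{Square integrable forms}

The complex of Fr\"ohlich, Grandjean and Recknagel (\cite{FGR}; see also
\cite{CG2}) is defined through the functional
\[
\varphi(T)=\lim_{t\to0^+}\frac{\mathrm{Tr}(Te^{-tD^2})}{\mathrm{Tr}(e^{-tD^2})}.
\]
It vanishes on compact operators, so it can be evaluated on classes in
$\clq(\clh)$. One sets
\[
\mathfrak K_n=\{\omega\in\Omega^n:\varphi(\psi(\omega)^*\psi(\omega))=0\},\qquad
\widetilde\Omega^n_D(\cla_f)=\Omega^n/(\mathfrak K_n+\delta\mathfrak K_{n-1}).
\]
Let $\sigma:\cla_f\to\bbc[z,z^{-1}]$ be the $*$-homomorphism with
$\sigma(\alpha)=z$ and $\sigma(\beta)=0$. By (\ref{rel}), its kernel is
$\cli_\beta$.

\begin{thm}
The bimodule $\widetilde\Omega^n_D(\cla_f)$ is $\bbc[z,z^{-1}]$ for $n=0,1$, with
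$\cla_f$ acting through $\sigma$, and it is zero for $n\geq2$. The differential
is $z^m\mapsto-mz^m$.
\end{thm}
\prf
Since $J_n\subseteq\mathfrak K_n$, the space $\widetilde\Omega^n_D(\cla_f)$ is a
quotient of $\Omega^n_d(\cla_f)$. Theorem~\ref{main} therefore settles $n\geq2$.

The eigenvalues $e^{-t(i+|j|)^2}$ of $e^{-tD^2}$ have sum of order $t^{-1}$, while
those with a fixed $i$ have sum $O(t^{-1/2})$. Hence $\varphi(T)=0$ whenever
$\sup_j|\langle e_{ij},Te_{ij}\rangle|\to0$ as $i\to\infty$. This applies to every
$T$ in $\cli_\beta+F\cli_\beta$, where the supremum is $O(|q|^i)$. It also applies
to $\alpha_m$ for $m\neq0$, whose diagonal is zero. So
$\varphi(a)=\int_{S^1}\sigma(a)$ for $a\in\cla_f$, and $\mathfrak K_0=\cli_\beta$.

If $\omega\in\Omega^1$ and $\psi(\omega)=Fa+b$ with $b\in\cli_\beta$, it follows
that $\varphi(\psi(\omega)^*\psi(\omega))=\int_{S^1}|\sigma(a)|^2$. Thus
$\omega\mapsto\sigma(a)$ is a bimodule map onto $\bbc[z,z^{-1}]$ with kernel
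$\mathfrak K_1$. Remark~\ref{diff} shows that
$\delta\mathfrak K_0\subseteq\mathfrak K_1$, and it gives the differential.
\qed

\section{The quantum sphere}

Fix $c>0$. The polynomial algebra $\cla_{fin}$ of the Podle\'s sphere $S^2_{qc}$
\cite{P} is the unital $*$-algebra generated by $A=A^*$ and $B$, with
\[
BA=q^2AB,\qquad B^*B=A-A^2+cI,\qquad BB^*=q^2A-q^4A^2+cI .
\]
Put $\lambda_\pm=\frac12\pm(c+\frac14)^{1/2}$. The algebra has two
representations on $L_2(\bbn)$,
\[
\pi_\pm(A)e_n=\lambda_\pm q^{2n}e_n,\qquad
\pi_\pm(B)e_n=(c+\lambda_\pm q^{2n}-\lambda_\pm^2q^{4n})^{1/2}e_{n-1}.
\]
The triple of \cite{CP} consists of $\pi=\pi_+\oplus\pi_-$ on
$L_2(\bbn)\otimes\bbc^2$ and $D=N\otimes\kappa$, where
$\kappa=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{thm}
We have $\Omega^1_d(\cla_{fin})\cong\bbc[z,z^{-1}]$ as a bimodule, where $A$ acts
as $0$ and $B$ as $\sqrt c\,z$. For $n\geq2$, $\Omega^n_d(\cla_{fin})=0$.
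\end{thm}
\prf
Write $z$ and $\kappa$ for the classes of $\ell\otimes I$ and $I\otimes\kappa$ in
the Calkin algebra. They commute. The unitary $z$ has nonzero index, so its
spectrum is $S^1$ and it generates a copy of $\bbc[z,z^{-1}]$.

The operators $\pi_\pm(A)$ and $\pi_\pm(B)-\sqrt c\,\ell$ are respectively
diagonal operators and weighted shifts, with entries $O(q^{2n})$. They are compact,
and stay compact when multiplied by $N$ on either side. Hence $\psi(A)=0$,
$\psi(B)=\sqrt c\,z$ and
\[
da=-\kappa z\,\frac{\partial}{\partial z}\psi(a)
\]
for $a=A,B,B^*$. By the Leibniz rule the last formula holds for all
$a\in\cla_{fin}$. It shows that $\psi(\delta J_0)=0$ and
$\psi(\Omega^n)=\kappa^n\bbc[z,z^{-1}]$, which proves the first claim.

The algebra $\psi(\Omega^\bullet)$ is commutative, so lemma~\ref{central} applies
to $\vartheta=B\,\delta B^*$, for which $\psi(\vartheta)=c\kappa$. For $n\geq2$ it
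gives $\psi(\Omega^n)=\kappa\,\psi(\Omega^{n-1})\subseteq\psi(\delta J_{n-1})$.
\qed

\end{document}
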